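\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{m-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{}_1F_1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp Bergman weights for eigenfunctions]{Sharp Bergman weights for eigenfunctions\\ on $NA$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=NA$ be the solvable extension of an $H$-type group $N$, not necessarily a symmetric space. For $1\le p<\infty$ and every spectral parameter with positive real part, we characterise the Poisson transforms of $L^p(N)$ (of finite measures if $p=1$) by weighted Bergman norms on the maximal tubes in the complexification of $N$. We find the critical exponent of the weight. For $p=2$ and real parameters the Poisson transform is an isometry in the whole admissible range, apart from small exponents on two complex hyperbolic spaces. We also show that isometric weights exist, for real parameters, on every Riemannian symmetric space of noncompact type. This answers, for such parameters, a question of Gimperlein, Kr\"otz, Roncal and Thangavelu.
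\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian symmetric space of noncompact type, the joint eigenfunctions of the invariant differential operators are Poisson transforms of hyperfunctions on the boundary. This is the Helgason conjecture, proved in \cite{KKMOOT}. Eigenfunctions also continue holomorphically to the complex crown \cite{KS}, and Camporesi and Kr\"otz \cite{CK} carried this second fact over to the solvable extensions $S=NA$ of $H$-type groups. It is natural to ask how the size of the continuation reflects the size of the boundary value.

Roncal and Thangavelu \cite{RT} studied this question by fixing $a\in A$ and continuing in the variable of $N$. They characterised the Poisson transforms of $L^2$ functions by uniform Bergman estimates. When $N$ is the Heisenberg group, their theorem concerns real parameters $0<s<1$ and tubes over small Kor\'anyi balls. When the centre of $N$ has higher dimension, their condition is imposed on a Radon transform of the eigenfunction.

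Gimperlein, Kr\"otz, Roncal and Thangavelu \cite{GKRT} then obtained an $L^2$ characterisation on all symmetric spaces of noncompact type, for complex parameters and on the full tubes cut out by the crown. Their proof uses the Helgason conjecture, and their weights must satisfy an integrability condition involving the $L^1$ norm of the complexified Poisson kernel. They asked whether there are weights for which the Poisson transform is an isometry. For real hyperbolic spaces they showed that the integrability condition can be relaxed, and that such weights exist when the parameter is real.

In this paper we treat all $H$-type groups and all $1\le p<\infty$, and we find the critical weight. Let $\mathfrak n=\mathfrak v\oplus\mathfrak z$ with $\dim\mathfrak v=2n$ and $\dim\mathfrak z=m$, and consider the eigenvalue $\frac14(s^2-(n+m)^2)$ with $\Re s>0$. We work on the tubes over the dilates of
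$$
\Lambda=\{(V,Z)\in\mathfrak n:\tfrac12|V|^2+|Z|<1\},
$$
the domain found in \cite{KO,CK}. For $p\le2$ our weight is $((1-\frac12|V|^2)^2-|Z|^2)^{\alpha-1}$ with $\alpha>0$. For $p>2$ and $m>1$ it has one more factor, which vanishes only at the edge $Z=0$ of $\partial\Lambda$. In Theorem \ref{thm:eigen} we prove that the Bergman estimates characterise the Poisson transforms of $L^p(N)$ if $\alpha$ exceeds
\begin{equation}\label{crit}
\alpha_p=\frac p2(\Re s-n-1)-\frac{m-1}2\min\{1,p-1\},
\end{equation}
and that they fail to do so if $\alpha<\alpha_p$. The value $\alpha=\alpha_p$ is admissible for $p\ge2$ and is not admissible for $p=1$. We do not decide this single value for $1<p<2$.

For $p=2$ the exact condition is therefore $\alpha\ge\Re s-n-\frac{m+1}2$. The integrability condition of \cite{GKRT}, on the symmetric spaces where it applies, requires $\alpha>\Re s-n-1$. For real $s$ and $n\ge1$ we show that the Poisson transform is an isometry under the exact condition, provided that $n\ge3$, or $m\ge2$, or $\alpha\ge4/9$. Some such proviso is needed. Finally, Theorem \ref{thm:rank} gives isometric weights for real parameters in every rank.

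As in \cite{RT}, we pass through the extension problem for the sublaplacian and use a Gutzmer formula. For our weights that formula involves a single confluent hypergeometric function, so the isometry reduces to a comparison of two ordinary differential equations. The other values of $p$ follow by interpolation from a sharp $L^1$ bound for the kernel. A Wronskian argument takes the place of the Helgason conjecture, which is not available on general $NA$ groups.

Section \ref{sec:ext} contains the facts on the extension problem and the Poisson kernel. Section \ref{sec:L2} develops the $L^2$ theory, and the main theorems are proved in Section \ref{sec:main}. Section \ref{sec:rank}, on higher rank, is independent of the others.

\section{The extension problem on $H$-type groups}\label{sec:ext}

\subsection{$H$-type groups and their solvable extensions}

Let $\mathfrak n=\mathfrak v\oplus\mathfrak z$ be an $H$-type algebra with $\dim\mathfrak v=2n$ and $\dim\mathfrak z=m\ge1$, and put $d=n+m$. Thus the skew maps $J_\omega$, $\omega\in\mathfrak z$, defined by $J_\omega v\cdot v'=\omega\cdot[v,v']$, satisfy $J_\omega^2=-|\omega|^2I$. We allow $n=0$, which gives the real hyperbolic spaces. The group $N$ is $\mathfrak n$ with the product
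$$
(v,z)(v',z')=(v+v',z+z'+\tfrac12[v,v']),
$$
and the same formula defines $N_\C$. We write $f*g(x)=\int_Nf(y)g(y^{-1}x)\,dy$. The unit sphere $\Sp\subset\mathfrak z$ carries counting measure if $m=1$.

The dilations $\delta_a(v,z)=(\sqrt a\,v,az)$ define $S=N\rtimes\R_+$. If $\LL$ is the nonnegative left invariant sublaplacian on $N$, the Laplace--Beltrami operator of $S$ is
$$
\Delta_S=-a\LL+a^2\Delta_z+(a\partial_a)^2-d\,a\partial_a.
$$
Throughout,
$$
s=\sigma+i\tau,\qquad\sigma>0,\qquad b=\tfrac12(\sigma-n-1).
$$
A function $W$ satisfies $\Delta_SW=\frac14(s^2-d^2)W$ if and only if $u=a^{(s-d)/2}W$ solves
\begin{equation}\label{ep}
a\partial_a^2u+(1-s)\partial_au=(\LL-a\Delta_z)u.
\end{equation}
With $a=\rho^2/4$ this is the extension equation of \cite{FGMT,RTimrn,RT}. We write $u_a=u(\cdot,a)$.

Powers of the Poisson kernel are eigenfunctions \cite[p.~654]{ADY}. Hence
$$
\Phi_{s,a}(v,z)=C_s\,a^s\big((a+\tfrac14|v|^2)^2+|z|^2\big)^{-\frac{d+s}2},\qquad
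C_s=\frac{\Gamma(\frac{d+s}2)\Gamma(n+s)}{\pi^{m/2}(4\pi)^n\Gamma(\frac{n+s}2)\Gamma(s)},
$$
solves \eqref{ep}. We have $\Phi_{s,a}=a^{-d}\Phi_{s,1}\circ\delta_{1/a}$ and $\int\Phi_{s,a}=1$, so $\Phi_{s,a}$ is an approximate identity as $a\to0$.

The symbol $C(s)$ denotes constants that are $O(e^{C|\tau|})$ for $\sigma$ in a compact subset of $(0,\infty)$. By Stirling's formula, $|C_s|$ and $1/|\Gamma(s)|$ are of this kind. We let $X^p=L^p(N)$ for $1<p<\infty$, and we let $X^1$ be the space of finite complex measures on $N$. Both norms are written $\|\cdot\|_p$.

\subsection{Solutions with bounded $L^p$ norms}

For real $s$, results of the following type can be found in \cite{DK,RTimrn}. We give a proof that covers complex $s$.

\begin{prop}\label{prop:fatou}
Let $1\le p<\infty$, and let $u$ solve \eqref{ep} with $M=\sup_a\|u_a\|_p<\infty$. Then $u_a=f*\Phi_{s,a}$ for a unique $f\in X^p$, and $\|f\|_p\le M$.
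\end{prop}

\begin{proof}
Put $W=a^{(d-s)/2}u$, let $\mathcal D$ be a left invariant differential operator on $S$, and let $U$ be a compact neighbourhood of the identity. Interior elliptic estimates and left invariance give $|\mathcal DW(g)|^p\le C\int_U|W(gh)|^p\,dh$. Integrating over $g=(x,a)$, $x\in N$, we get $\|\mathcal DW(\cdot,a)\|_p\le CMa^{(d-\sigma)/2}$. So all derivatives of $u$ with respect to $a$ and to left invariant fields on $N$ lie in $L^p(N)$, locally uniformly in $a$, and $\|\partial_au_a\|_p\le CM/a$. The same holds for $\Phi_a:=\Phi_{s,a}$ with $p=1$.

The left and right invariant sublaplacians agree on functions that are radial in $v$. Therefore $(\LL u_a)*\Phi_{a'}=u_a*\LL\Phi_{a'}$ for all $a,a'>0$, and the same is true for $\Delta_z$. By \eqref{ep}, the $L^p$-valued function
$$
a^{1-s}\big(\partial_au_a*\Phi_a-u_a*\partial_a\Phi_a\big)
$$
has derivative zero. Its norm is $O(a^{-\sigma})$ as $a\to\infty$, so it vanishes identically.

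Fix $a'$ and set $g_a=u_a*\Phi_{a'}-u_{a'}*\Phi_a$. This solves \eqref{ep}, so it is real analytic on $S$. We have just seen that $g$ and $\partial_ag$ vanish at $a=a'$. By the equation, all derivatives of $g$ vanish there, and so $g=0$. Thus $u_a*\Phi_{a'}=u_{a'}*\Phi_a$ for all $a,a'$.

Now let $a'\to0$ along a sequence for which $u_{a'}$ has a weak$^*$ limit $f\in X^p$. This gives $u_a=f*\Phi_a$ and $\|f\|_p\le M$. Uniqueness holds because $f*\Phi_a\to f$ weak$^*$ as $a\to0$.
\end{proof}

\subsection{Holomorphic extension of the Poisson kernel}

For $Y=(V,Z)\in\Lambda$ put
$$
\eps=1-\tfrac12|V|^2-|Z|,\qquad\eta=1-\tfrac12|V|^2+|Z|,
$$
so that $0<\eps\le\eta=\eps+2|Z|\le2$. The tubes we consider are
$$
\Omega_a=\{x\exp(i\delta_aY):x\in N,\ Y\in\Lambda\}\subset N_\C.
$$
Let $D(v,z)=(1+\frac14v\cdot v)^2+z\cdot z$, a holomorphic polynomial on $N_\C$. For $x=(v,z)\in N$ we have $x\exp(iY)=(v+iV,z+iB)$ and
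$$
D(x\exp(iY))=(A_0+iA_1)^2+(z+iB)\cdot(z+iB),
$$
where
$$
A_0=1+\tfrac14(|v|^2-|V|^2),\qquad A_1=\tfrac12v\cdot V,\qquad B=Z+\tfrac12[v,V].
$$
Completing the square gives, for $\omega\in\Sp$,
\begin{equation}\label{gomega}
g_\omega:=A_0-\omega\cdot B=\eps+\tfrac12|Z||\omega-\omega_0|^2+\tfrac14|v+J_\omega V|^2,
\end{equation}
where $\omega_0\in\Sp$ is chosen so that $Z=|Z|\omega_0$.

\begin{lem}\label{lem:kernel}
For $x\in N$ and $Y\in\Lambda$ we have $D(x\exp(iY))\notin(-\infty,0]$ and
\begin{equation}\label{Dlow}
|D(x\exp(iY))|\ge c\,\eps\,\big((1+|v|^2)^2+|z|^2\big).
\end{equation}
Hence $\Phi_{s,1}=C_sD^{-(d+s)/2}$ is holomorphic on $\Omega_1$. If $b_1>0$ and $b_1\ge b$, then $K_{s,Y}(x)=\Phi_{s,1}(x\exp(iY))$ satisfies
\begin{equation}\label{L1}
\|K_{s,Y}\|_1\le C(s)\,\eps^{-b_1}\eta^{-(m-1)/2}.
\end{equation}
\end{lem}

\begin{proof}
Since $|V|^2<2$, we have $A_0\ge\frac12+\frac14|v|^2\ge|v|/\sqrt2\ge|A_1|$. Put $r=|B|/A_0$. By \eqref{gomega}, $A_0-|B|\ge\eps$. Also $|B|\le1+|v|/\sqrt2$, so $r\le\frac12$ when $|v|\ge8$. Thus $1-r\ge c\eps$ for all $v$.

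Write $B=|B|e$ with $|e|=1$, and $z=A_0(z_1e+z')$ with $z'\perp e$. With $h=A_1/A_0+rz_1$ we find
$$
D/A_0^2=(1-r^2)(1+z_1^2)+|z'|^2+h^2-2hA_1/A_0+2ih.
$$
This is positive whenever it is real. Moreover $3|D|\ge\Re D+2|\Im D|$, so
\begin{equation}\label{Dfine}
3|D|/A_0^2\ge(1-r)(1+z_1^2)+|z'|^2+h^2+|h|.
\end{equation}
This proves \eqref{Dlow}.

Let $\kappa=\frac12(d+\sigma)=b+n+\frac{m+1}2$. Then $|K_{s,Y}|\le C(s)|D|^{-\kappa}$ and $2\kappa>m$. We claim that
$$
\int_{\mathfrak z}|D|^{-\kappa}\,dz\le CA_0^{-n-\sigma}(1-r)^{-n-b_1}.
$$
For $r\le\frac12$ this is immediate from \eqref{Dfine}. For $r>\frac12$ use $h$ in place of $z_1$ as a variable. The region $|z'|^2+|h|\ge1$ contributes $O(A_0^{-n-\sigma})$. On its complement we may increase $\kappa$ to $b_1+n+\frac{m+1}2$, and the claim follows on scaling $h$ by $1-r$ and $z'$ by $\sqrt{1-r}$.

It remains to integrate in $v$. The region $|v|\ge8$ contributes $O(1)$. For $|v|\le8$, $A_0$ is comparable to $1$, and $g_\omega\le C(1-r)$ on the cap $|\omega-e|^2\le1-r$. Hence
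$$
(1-r)^{-n-b_1}\le C\int_{\Sp}g_\omega^{-n-b_1-\frac{m-1}2}\,d\omega.
$$
By \eqref{gomega}, the integral of the right side over $v\in\mathfrak v$ is
$$
C\int_{\Sp}\big(\eps+\tfrac12|Z||\omega-\omega_0|^2\big)^{-b_1-\frac{m-1}2}d\omega\le C\eps^{-b_1}(\eps+|Z|)^{-\frac{m-1}2}.\qedhere
$$
\end{proof}

By \eqref{Dlow} and dominated convergence, $f*\Phi_{s,1}$ extends holomorphically to $\Omega_1$ for every $f\in X^p$. Its value at $x\exp(iY)$ is $f*K_{s,Y}(x)$. By dilation, $f*\Phi_{s,a}$ extends to $\Omega_a$. We use the same symbol for a function and its extension.

\begin{rem}
If $Y\in\partial\Lambda$, then $D(x\exp(iY))=0$ at $x=(-J_{\omega_0}V,0)$. So $\Omega_a$ is the largest left $N$-invariant domain containing $N$ on which $\Phi_{s,a}$ is holomorphic. It is a slice of the crown of \cite{CK}. The tubes used for the Heisenberg group in \cite{RT} lie over $(|V|^4+16|Z|^2)^{1/4}<(\sqrt2-1)\rho$, and are contained in $\Omega_{2a/5}$.
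\end{rem}

\subsection{Weighted Bergman spaces}

\begin{defn}
For $\alpha>0$ and $1\le p<\infty$, let $\mu_{\alpha,p}$ be the probability measure on $\Lambda$ proportional to
$$
(\eps\eta)^{\alpha-1}\,\eta^{(m-1)(p-2)_+/2}\,dY.
$$
The space $\B^p_\alpha(\Omega_a)$ consists of the holomorphic functions $F$ on $\Omega_a$ with
$$
\|F\|_{\B^p_\alpha(\Omega_a)}^p=\int_\Lambda\int_N|F(x\exp(i\delta_aY))|^p\,dx\,d\mu_{\alpha,p}(Y)<\infty.
$$
\end{defn}

The map $(x,Y)\mapsto x\exp(iY)$ has Jacobian one, so these are weighted Bergman spaces for Lebesgue measure. Since $(f*\Phi_{s,a})\circ\delta_a=(f\circ\delta_a)*\Phi_{s,1}$, the norm of $f\mapsto f*\Phi_{s,a}$ from $X^p$ to $\B^p_\alpha(\Omega_a)$ does not depend on $a$.

We also have the Bergman inequality
\begin{equation}\label{bergman}
\|F|_N\|_p\le C\|F\|_{\B^p_\alpha(\Omega_a)},
\end{equation}
with $C$ independent of $a$. To see this, take $a=1$ and bound $|F(x)|^p$ by the mean of $|F(x\zeta)|^p$ over a small ball about $0$ in $N_\C$. Write $\zeta=y\exp(iY)$, integrate in $x$, and use the right invariance of $dx$. The general case follows by dilation.

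\section{The $L^2$ theory}\label{sec:L2}

In this section $\alpha>0$ and $\beta=\alpha+\frac{m-1}2$. The condition $\alpha\ge\alpha_2$ reads $\beta\ge2b$. The facts we use about the Kummer functions $\F$ and $U$ are in \cite[Chapter 13]{NIST}.

\subsection{A Gutzmer formula}

For $\lambda\in\mathfrak z\setminus\{0\}$ let $\pi_\lambda$ be the Schr\"odinger representation with $\pi_\lambda(0,z)=e^{i\lambda\cdot z}$. It factors through a Heisenberg group; see \cite[Section 4.2]{RT}. Put $\pi_\lambda(f)=\int f(x)\pi_\lambda(x)\,dx$. Let $E_k=E_k(\lambda)$, $k\ge0$, be the projection onto the eigenspace of $d\pi_\lambda(\LL)$ with eigenvalue $(2k+n)|\lambda|$. This space is spanned by Hermite functions, which are entire vectors.

We need two standard facts \cite{STH}. The first is the Plancherel formula
$$
\|f\|_2^2=c_N\int_{\mathfrak z}\|\pi_\lambda(f)\|_{\rm HS}^2|\lambda|^n\,d\lambda.
$$
The second is that the mean of $\pi_\lambda(V,0)$ over the sphere $|V|=r$ equals
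\begin{equation}\label{sphere}
\sum_ke^{-|\lambda|r^2/4}\,\F(-k;n;\tfrac12|\lambda|r^2)\,E_k.
\end{equation}
When $n=0$, $\pi_\lambda$ is a character, only $k=0$ occurs, and we read $\F(0;0;\cdot)$ as $1$.

The next formula is known for real $s$ \cite{FGMT,RTimrn}.

\begin{lem}\label{lem:ck}
We have $\pi_\lambda(\Phi_{s,a})=\sum_kc_k(a|\lambda|)E_k$, where
\begin{equation}\label{ck}
c_k(t)=\frac{e^{-t}}{\Gamma(s)}\int_0^\infty e^{-y}y^{s-1}\Big(1+\frac{2t}y\Big)^{\frac{s-n-1}2-k}dy.
\end{equation}
The function $c_k$ satisfies $c_k(0+)=1$ and
\begin{equation}\label{ode}
tc_k''+(1-s)c_k'-(2k+n+t)c_k=0.
\end{equation}
\end{lem}

\begin{proof}
The kernel is radial in $v$, so by \eqref{sphere} $\pi_\lambda(\Phi_{s,a})$ is a scalar on the range of each $E_k$. As a function of $t=a|\lambda|$, this scalar is bounded and tends to $1$ at $0$. By \eqref{ep} it solves \eqref{ode}. The solutions of \eqref{ode} are spanned by $e^{-t}t^sU(\ell,1+s,2t)$ and $e^{-t}t^s\F(\ell;1+s;2t)$, where $\ell=k+\frac12(n+1+s)$. The second grows exponentially. By the integral formula for $U$, the first is a multiple of \eqref{ck}, and \eqref{ck} tends to $1$ as $t\to0$.
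\end{proof}

The following proposition is an $H$-type version of Thangavelu's Gutzmer formula \cite{TPac}, integrated against $\mu_{\alpha,2}$.

\begin{prop}\label{prop:gutzmer}
For $f\in L^2(N)$,
$$
\|f*\Phi_{s,a}\|^2_{\B^2_\alpha(\Omega_a)}=c_N\int_{\mathfrak z}\sum_k\|\pi_\lambda(f)E_k\|_{\rm HS}^2\,|c_k(a|\lambda|)|^2\,\Psi_k(a|\lambda|)\,|\lambda|^n\,d\lambda,
$$
where
\begin{equation}\label{Psi}
\Psi_k(t)=e^{-2t}\,\F(k+n+\beta;n+2\beta;4t)\le e^{2t}\,\F(-k;n;-4t).
\end{equation}
\end{prop}

\begin{proof}
By dilation we may take $a=1$. Fix $\lambda$ and write $\pi=\pi_\lambda$, $t=|\lambda|$. By \eqref{Dlow}, $\zeta\mapsto\Phi_{s,1}(\cdot\exp(\zeta Y))$ is a holomorphic $L^1$-valued function near the strip $|\Im\zeta|\le1$. For real $\zeta$ its image under $\pi$ is $\pi(\Phi_{s,1})e^{-\zeta d\pi(Y)}$. We continue to $\zeta=i$ on Hermite functions and use that $i\,d\pi(Y)$ is symmetric. This gives $\pi(K_{s,Y})^*\varphi=\overline{c_k(t)}e^{-i\,d\pi(Y)}\varphi$ for $\varphi$ in the range of $E_k$. If $\varphi'$ is in the range of $E_l$, it follows that
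$$
\langle\pi(K_{s,Y})\pi(K_{s,Y})^*\varphi,\varphi'\rangle=\overline{c_k(t)}\,c_l(t)\,e^{2\lambda\cdot Z}\langle e^{-2i\,d\pi(V)}\varphi,\varphi'\rangle.
$$
Put $\varrho=\frac12|V|^2$. By analytic continuation of \eqref{sphere} in $r$, the mean of $\pi(K_{s,Y})\pi(K_{s,Y})^*$ over the directions of $V$ is
$$
\sum_k|c_k(t)|^2e^{2\lambda\cdot Z+2t\varrho}\,\F(-k;n;-4t\varrho)\,E_k.
$$
The Plancherel formula and Tonelli's theorem now give the asserted identity with
$$
\Psi_k(t)=\int_\Lambda e^{2\lambda\cdot Z+2t\varrho}\,\F(-k;n;-4t\varrho)\,d\mu_{\alpha,2}(Y).
$$
The inequality in \eqref{Psi} follows from $|Z|+\varrho<1$, since $\F(-k;n;-x)=\sum_j\binom kjx^j/(n)_j$ is nondecreasing for $x\ge0$.

To evaluate the integral, write $Z=(1-\varrho)Z'$. Under $\mu_{\alpha,2}$ the variables $\varrho$ and $Z'$ are independent. The density of $\varrho$ is proportional to $\varrho^{n-1}(1-\varrho)^{2\beta-1}$ (if $n=0$, then $\varrho=0$). The density of each coordinate $\xi$ of $Z'$ is proportional to $(1-\xi^2)^{\beta-1}$. So the mean of $e^{2\lambda\cdot Z}$ over $Z'$ is $e^{-2t(1-\varrho)}\F(\beta;2\beta;4t(1-\varrho))$. By Kummer's transformation,
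$$
e^{2t\varrho}\F(-k;n;-4t\varrho)=e^{-2t\varrho}\F(k+n;n;4t\varrho).
$$
The mean of $\varrho^i(1-\varrho)^j$ is $(n)_i(2\beta)_j/(n+2\beta)_{i+j}$. Therefore
$$
\Psi_k(t)=e^{-2t}\sum_{i,j\ge0}\frac{(k+n)_i(\beta)_j}{i!\,j!}\frac{(4t)^{i+j}}{(n+2\beta)_{i+j}},
$$
and Vandermonde's identity gives \eqref{Psi}.
\end{proof}

\subsection{Estimates on the multipliers $|c_k|^2\Psi_k$}

\begin{lem}\label{lem:bounded}
If $\beta\ge2b$, then $|c_k(t)|^2\Psi_k(t)\le C(s)$ for all $k\ge0$ and $t>0$.
\end{lem}

\begin{proof}
For any $\theta>0$ we have $\binom kj\le(1+\theta)^k\theta^{-j}$. Since $(n)_j\ge j!$ for $n\ge1$, \eqref{Psi} gives $\Psi_k(t)\le e^{2t}(1+\theta)^ke^{4t/\theta}$, and this is clear for $n=0$. Choose $\theta=8t/(3y)$. Then $1+\theta\le(1+2t/y)^{4/3}$, so
$$
\Psi_k(t)^{1/2}\le e^te^{3y/4}(1+2t/y)^{2k/3}\qquad\text{for every }y>0.
$$
Inserting this under the integral in \eqref{ck}, we get
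$$
|c_k(t)|\Psi_k(t)^{1/2}\le\frac1{|\Gamma(s)|}\int_0^\infty e^{-y/4}y^{\sigma-1}(1+2t/y)^{b-k/3}\,dy.
$$
For $k\ge3b$ this is at most $4^\sigma\Gamma(\sigma)/|\Gamma(s)|$.

Finitely many $k$ remain. For $t\le1$ use $|c_k(t)|\le\|\Phi_{s,1}\|_1$. For $t\ge1$, \eqref{ck} gives $|c_k(t)|\le C(s)e^{-t}t^{b-k}$, and the asymptotics of $\F$ give $\Psi_k(t)\le Ce^{2t}t^{k-\beta}$. The product $|c_k|^2\Psi_k$ is then at most $C(s)t^{2b-\beta-k}\le C(s)$.
\end{proof}

For real $s$ we can say more. The corresponding statement for $n=0$ concerns Bessel functions and is treated in \cite{GKRT}.

\begin{lem}\label{lem:mono}
Let $n\ge1$, let $s>0$ be real, and suppose that $\beta\ge s-n-1$ and $2n+9\beta\ge6$. Then $c_k^2\Psi_k$ is decreasing on $(0,\infty)$ for every $k$.
\end{lem}

\begin{proof}
Put $\nu=2k+n$, $\gamma=n+2\beta$ and $\theta=\gamma+1-s$. The hypotheses give
\begin{equation}\label{par}
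\theta\ge\beta>0,\qquad2\gamma-\theta>0,\qquad\gamma-2\theta\le n,\qquad2\gamma+5\theta\ge6.
\end{equation}
By Kummer's equation, $t\Psi_k''+\gamma\Psi_k'=(2\nu+4t)\Psi_k$. In particular the Taylor coefficients of $\Psi_k$ are positive. So $q=\Psi_k'/(2\Psi_k)$ is positive on $[0,\infty)$, and
$$
q(0)=\nu/\gamma,\qquad tq'=\nu-\gamma q-2\xi,\qquad\text{where }\xi=t(q^2-1).
$$
For $g=\Psi_k^{-1/2}$ we obtain
$$
tg''+(1-s)g'-(\nu+t)g=\phi g,\qquad\phi=3\xi+(2\gamma-\theta)q-2\nu.
$$

We claim that $\phi<0$ on $[0,\infty)$. We have $\phi(0)=-\theta\nu/\gamma<0$, so it suffices to show that $\phi'<0$ at any zero $t>0$ of $\phi$. At such a point $-2tq'=\xi+\theta q$, and hence
$$
2t\phi'=6\xi-(6tq+2\gamma-\theta)(\xi+\theta q).
$$
If $q\ge1$, then $0\le\xi\le tq^2$, and \eqref{par} gives
$$
(6tq+2\gamma-\theta)(\xi+\theta q)>6\theta tq^2+(2\gamma-\theta)\xi\ge(2\gamma+5\theta)\xi\ge6\xi.
$$
If $q<1$, then $\xi<0$, while $\phi=0$ and \eqref{par} give
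$$
3(\xi+\theta q)=2\nu-2(\gamma-2\theta)q\ge2\nu-2nq>0.
$$
In both cases $\phi'<0$, which proves the claim.

By \eqref{ck}, $c_k>0$. By \eqref{ode}, the Wronskian $w=t^{1-s}(c_k'g-c_kg')$ satisfies $w'=-t^{-s}c_k\phi g>0$. The functions $c_k,c_k',g,g'$ decay exponentially, by \eqref{ck} and the asymptotics of $\F$. So $w\to0$ at infinity, and therefore $w<0$. This means that $c_k/g=c_k\Psi_k^{1/2}$ is decreasing.
\end{proof}

\section{Holomorphic extensions of solutions and of eigenfunctions}\label{sec:main}

\subsection{The critical exponent}

Recall from \eqref{crit} that $\alpha_p=pb-\frac{m-1}2\min\{1,p-1\}$.

\begin{prop}\label{prop:suff}
Let $\alpha>0$. If $\alpha>\alpha_p$, or if $\alpha=\alpha_p$ and $p\ge2$, then $\|f*\Phi_{s,1}\|_{\B^p_\alpha(\Omega_1)}\le C\|f\|_p$ for all $f\in X^p$.
\end{prop}

\begin{proof}
Put $T_sf(x,Y)=f*K_{s,Y}(x)$. We start from three estimates:
\begin{align}
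\|T_sf\|_{L^1(dx\,d\mu_{\alpha,1})}&\le C(s)\|f\|_1&&\text{if }\sigma<n+1+2\alpha,\label{e1}\\
\|T_sf\|_{L^2(dx\,d\mu_{\alpha,2})}&\le C(s)\|f\|_2&&\text{if }\sigma\le n+1+\alpha+\tfrac{m-1}2,\label{e2}\\
\|\eps^{b_1}\eta^{\frac{m-1}2}T_sf\|_\infty&\le C(s)\|f\|_\infty&&\text{if }\sigma\le n+1+2b_1,\ b_1>0.\label{e3}
\end{align}
Estimate \eqref{e2} is Proposition \ref{prop:gutzmer} together with Lemma \ref{lem:bounded}, and \eqref{e3} follows from \eqref{L1}. For \eqref{e1} use \eqref{L1} with $\max\{b,0\}<b_1<\alpha$. We need $\eps^{\alpha-b_1-1}\eta^{\alpha-1-(m-1)/2}$ to be integrable on $\Lambda$. This is clear for $n=0$, where $\eta\ge1$. For $n\ge1$, in the variables $\eps$ and $r=|Z|$, the integral is at most
$$
C\int_0^1\int_0^1\eps^{\alpha-b_1-1}(\eps+2r)^{\alpha-1}\,dr\,d\eps<\infty.
$$
This settles $p=1$ and $p=2$.

For the other $p$ we use Stein's interpolation theorem \cite{St}. It applies because, for simple $f$, the function $T_sf$ is holomorphic in $s$ and bounded by $C(s)$ on compact subsets of $N\times\Lambda$.

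Let $1<p<2$. The measure $\mu_{\alpha,p}$ is the same for all $p\in[1,2]$. The condition $\alpha>\alpha_p$ says that
$$
\sigma<\big(\tfrac2p-1\big)(n+1+2\alpha)+\big(2-\tfrac2p\big)\big(n+1+\alpha+\tfrac{m-1}2\big).
$$
So $\sigma=(\frac2p-1)\sigma_0+(2-\frac2p)\sigma_1$ with positive $\sigma_0$ and $\sigma_1$ that are admissible in \eqref{e1} and \eqref{e2} respectively. Put $s(\zeta)=(1-\zeta)\sigma_0+\zeta\sigma_1+i\tau$ and interpolate the family $T_{s(\zeta)}$ at $\zeta=2-\frac2p$.

Let $p>2$ and put $b_1=\alpha/(2p-4)$. The condition $\alpha\ge\alpha_p$ says that
$$
\sigma\le\tfrac2p\big(n+1+\tfrac\alpha2+\tfrac{m-1}2\big)+\big(1-\tfrac2p\big)(n+1+2b_1).
$$
So $\sigma=\frac2p\sigma_0+(1-\frac2p)\sigma_1$ with positive $\sigma_0,\sigma_1$, where $\sigma_0$ is admissible in \eqref{e2} for the exponent $\alpha/2$ and $\sigma_1$ is admissible in \eqref{e3}. Define $s(\zeta)$ as before and interpolate $(\eps^{b_1}\eta^{(m-1)/2})^\zeta T_{s(\zeta)}$ at $\zeta=1-\frac2p$, using the measure $dx\,d\mu_{\alpha/2,2}$. We obtain the $L^p$ estimate for $T_s$ with the weight
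$$
\eps^{\alpha-1}\eta^{\alpha/2-1+(m-1)(p-2)/2}.
$$
As $\eta\le2$, this weight dominates a positive multiple of the density of $\mu_{\alpha,p}$.
\end{proof}

The examples in the next proof are modelled on the radial and Knapp examples familiar from the wave equation.

\begin{prop}\label{prop:nec}
Let $\alpha>0$. If $\alpha<\alpha_p$, or if $p=1$ and $\alpha=\alpha_1$, then $f*\Phi_{s,1}\notin\B^p_\alpha(\Omega_1)$ for some $f\in X^p$.
\end{prop}

\begin{proof}
The function $e_\lambda(v,z)=e^{-i\lambda\cdot z-|\lambda||v|^2/4}$ equals $\langle\pi_\lambda(v,z)^{-1}\varphi_0,\varphi_0\rangle$, where $\varphi_0$ is a unit vector in the range of $E_0$. Hence $e_\lambda*\Phi_{s,1}=c_0(|\lambda|)e_\lambda$. For large $R$ put
$$
f_R=\int_{\mathfrak z}\chi_R(\lambda)(|\lambda|/R)^{-i\tau/2}e_\lambda\,d\lambda,\qquad F_R=f_R*\Phi_{s,1}.
$$
We use two choices of $\chi_R$, each built from a fixed smooth function $0\le\chi\le1$. Here $\lambda=(\lambda_1,\lambda')\in\R\times\R^{m-1}$, and $\omega_*=(1,0)$.
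\begin{enumerate}
\item[(i)] $\chi_R(\lambda)=\chi(\lambda/R)$, where $\chi$ has compact support in $\xi\ne0$ and equals $1$ for $1\le|\xi|\le2$.
\item[(ii)] $\chi_R(\lambda)=\chi(\lambda_1/R,\lambda'/\sqrt R)$, where $\chi$ has compact support in $\xi_1>0$ and equals $1$ for $\frac12\le\xi_1\le2$, $|\xi'|\le4$.
\end{enumerate}
In case (i), $f_R(v,z)=R^mf_1(\sqrt Rv,Rz)$. In case (ii), $f_R(v,z)=R^{(m+1)/2}h_R(\sqrt Rv,Rz_1,\sqrt Rz')$ with $h_R$ bounded in the Schwartz space. So, respectively,
\begin{equation}\label{fR}
\|f_R\|_p^p\le CR^{pm-n-m},\qquad\|f_R\|_p^p\le CR^{(p-1)\frac{m+1}2-n}.
\end{equation}

Let $\Lambda_R$ be the set of $Y$ with $\frac1{2R}\le\eps\le\frac1R$ and $|Z|\ge\frac14$. In case (ii) we also require $|\omega_0-\omega_*|\le R^{-1/2}$. Then $\mu_{\alpha,p}(\Lambda_R)\ge cR^{-\alpha}$ in case (i), and $\mu_{\alpha,p}(\Lambda_R)\ge cR^{-\alpha-(m-1)/2}$ in case (ii). We claim that in both cases
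\begin{equation}\label{FR}
\|F_R(\cdot\exp(iY))\|_p^p\ge cR^{pb+(p-1)\frac{m+1}2-n},\qquad Y\in\Lambda_R.
\end{equation}

By \eqref{ck}, $c_0(t)=c'e^{-t}t^{b+i\tau/2}(1+o(1))$ as $t\to\infty$, with $c'\ne0$. Writing $\omega=\lambda/|\lambda|$, we get
\begin{equation}\label{FRint}
|F_R(x\exp(iY))|=|c'|\,\Big|\int\chi_R(\lambda)|\lambda|^be^{-|\lambda|g_\omega}\,e^{-i|\lambda|(\omega\cdot z+A_1)}(1+o(1))\,d\lambda\Big|.
\end{equation}
For $0<\theta<1$ consider the $x=(v,z)$ with
$$
|v+J_{\omega_0}V|\le\theta R^{-1/2},\qquad|z-(\omega_0\cdot z)\omega_0|\le\theta R^{-1/2},\qquad|\omega_0\cdot z+A_1|\le\theta R^{-1}.
$$
They form a set of measure $c_\theta R^{-n-(m+1)/2}$. On it $|A_1|\le\theta R^{-1/2}$, because $J_{\omega_0}V\perp V$, and so $|z|\le3\theta R^{-1/2}$. With $y=\sqrt R|\omega-\omega_0|$, these bounds and \eqref{gomega} give
$$
\tfrac18y^2\le Rg_\omega\le C(1+y^2),\qquad R|\omega\cdot z+A_1|\le C\theta(1+y).
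$$
Also $\chi_R(\lambda)=1$ when $R\le|\lambda|\le2R$ and $y\le1$. So the integral in \eqref{FRint}, with its last two factors omitted, is at least $cR^{b+(m+1)/2}$, where $c$ is independent of $\theta$. Omitting them changes the integral by at most $(C\theta+o(1))R^{b+(m+1)/2}$. Fixing $\theta$ small, we obtain \eqref{FR}.

Suppose that $f*\Phi_{s,1}\in\B^p_\alpha(\Omega_1)$ for every $f\in X^p$. By the closed graph theorem this map is bounded. We integrate \eqref{FR} over $\Lambda_R$, compare with \eqref{fR}, and let $R\to\infty$. Case (i) gives $\alpha\ge pb-(p-1)\frac{m-1}2$, and case (ii) gives $\alpha\ge pb-\frac{m-1}2$. Hence $\alpha\ge\alpha_p$.

Finally, case (i) with $p=1$ and Young's inequality show that
\begin{equation}\label{L1low}
\|K_{s,Y}\|_1\ge c\,\eps^{-b}\qquad\text{for }|Z|\ge\tfrac14\text{ and }\eps\text{ small}.
\end{equation}
If $\alpha=\alpha_1=b$, then $\int\|K_{s,Y}\|_1\,d\mu_{\alpha,1}=\infty$. In this case we take $f$ to be the Dirac measure.
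\end{proof}

\subsection{Holomorphic extensions of solutions of the extension problem}

\begin{thm}\label{thm:sol}
Let $\Re s>0$, $1\le p<\infty$ and $\alpha>0$. Assume that $\alpha>\alpha_p$, or that $\alpha=\alpha_p$ and $p\ge2$. A solution $u$ of \eqref{ep} has the form $u_a=f*\Phi_{s,a}$ with $f\in X^p$ if and only if each $u_a$ extends holomorphically to $\Omega_a$ and
$$
\sup_{a>0}\|u_a\|_{\B^p_\alpha(\Omega_a)}<\infty.
$$
This supremum is then comparable to $\|f\|_p$.
\end{thm}

\begin{proof}
If $u_a=f*\Phi_{s,a}$, Proposition \ref{prop:suff} and dilation bound the supremum by $C\|f\|_p$. Conversely, if the supremum is finite, \eqref{bergman} bounds $\sup_a\|u_a\|_p$ by a multiple of it, and Proposition \ref{prop:fatou} applies.
\end{proof}

\subsection{Holomorphic extensions of eigenfunctions of $\Delta_S$}

We define the Poisson transform by
$$
\mathcal P_sf(x,a)=a^{(d-s)/2}f*\Phi_{s,a}(x).
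$$
The transform in \cite{RT} first multiplies $f$ by a fixed power of the Poisson kernel, which accounts for the weighted $L^2$ spaces that appear there. Let $\mathcal E^p_{s,\alpha}$ be the space of solutions of $\Delta_SW=\frac14(s^2-d^2)W$ such that each $W(\cdot,a)$ extends holomorphically to $\Omega_a$ and
$$
\|W\|_{\mathcal E^p_{s,\alpha}}=\sup_{a>0}a^{(\Re s-d)/2}\|W(\cdot,a)\|_{\B^p_\alpha(\Omega_a)}<\infty.
$$
We can now state our main result.

\begin{thm}\label{thm:eigen}
Let $S=NA$, where $N$ is an $H$-type group or $N=\R^m$. Let $\Re s>0$, $1\le p<\infty$ and $\alpha>0$, and let $\alpha_p$ be given by \eqref{crit}.
\begin{enumerate}
\item If $\alpha>\alpha_p$, or if $\alpha=\alpha_p$ and $p\ge2$, then $\mathcal P_s$ is an isomorphism of $X^p$ onto $\mathcal E^p_{s,\alpha}$.
\item If $\alpha<\alpha_p$, or if $\alpha=\alpha_1$ and $p=1$, then $\mathcal P_s$ does not map $X^p$ into $\mathcal E^p_{s,\alpha}$.
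\item Let $n\ge1$, let $s$ be real, and let $\alpha\ge\alpha_2=s-n-\frac{m+1}2$. Assume that $n\ge3$, or $m\ge2$, or $\alpha\ge\frac49$. Then, for $f\in L^2(N)$, the function $a\mapsto a^{(s-d)/2}\|\mathcal P_sf(\cdot,a)\|_{\B^2_\alpha(\Omega_a)}$ is nonincreasing, and
$$
\|\mathcal P_sf\|_{\mathcal E^2_{s,\alpha}}=\|f\|_2.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Theorem \ref{thm:sol} and Proposition \ref{prop:nec} for $u=a^{(s-d)/2}W$. In (3), each of the three alternatives gives $2n+9\beta\ge6$. By Lemma \ref{lem:mono}, the multipliers $c_k(a|\lambda|)^2\Psi_k(a|\lambda|)$ increase to $1$ as $a$ decreases to $0$. The claim follows from Proposition \ref{prop:gutzmer}, monotone convergence and the Plancherel formula.
\end{proof}

\begin{rem}
The assumption in (3) only excludes $\alpha<\frac49$ on the complex hyperbolic spaces of complex dimension $2$ and $3$. It cannot be dropped altogether. Take $n=m=1$ and $s=2$, so that $\alpha_2=0$. Then
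$$
c_1(t)=e^{-t}\int_0^\infty\frac{y^2e^{-y}}{y+2t}\,dy=1-3t+4t^2\log\frac1t+O(t^2),
$$
while $\Psi_1(t)\to e^{2t}(1+4t)=1+6t+O(t^2)$ as $\alpha\to0$. So for small $\alpha$ we have $c_1^2\Psi_1>1$ on some interval, and $\mathcal P_s$ is not an isometry.
\end{rem}

\begin{rem}
For the measures $\mu_{\alpha,2}$, the hypothesis of \cite[Theorem 1.1]{GKRT} is $\int\|K_{s,Y}\|_1^2\,d\mu_{\alpha,2}<\infty$. By \eqref{L1low} it forces $\alpha>\Re s-n-1$. Thus Theorem \ref{thm:eigen} enlarges the range of $\alpha$ even for $p=2$ on the complex, quaternionic and octonionic hyperbolic spaces.
\end{rem}

\section{Isometric weights in higher rank}\label{sec:rank}

In this section $G/K$ is any Riemannian symmetric space of noncompact type, and the notation is that of \cite[Sections 1--3]{GKRT}. Let $\mathbf k$ and $\mathbf a$ be the projections for $G=KA\overline N$. Let $\Lambda\subset\mathfrak n$ be the component of $0$ in the set of $Y$ for which $\exp(iY)K_\C$ lies in the crown. The map $\mathbf a$ extends holomorphically to a domain in $G_\C$ containing $\exp(-i\Lambda)G$.

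Fix a real $\lambda\in\mathfrak a^*$ that is positive on all positive coroots, and put
$$
P_Y(x)=\mathbf c(\lambda)^{-1}\mathbf a(\exp(-iY)x^{-1})^{\lambda+\rho},\qquad\mathbf c(\lambda)=\int_N\mathbf a(x)^{\lambda+\rho}\,dx.
$$
The Poisson transform of $f\in L^2(N)$ takes the value $\mathbf c(\lambda)f*P_Y(x)$ at $x\exp(iY)$.

Let $w$ be a positive continuous probability density on $\Lambda$ with $\int\|P_Y\|_1^2w\,dY<\infty$. For $a\in A$ let $f_a$ be the function $x\mapsto f(axa^{-1})$, rescaled to have the same $L^2$ norm as $f$. The normalised Bergman norm of the Poisson transform at level $a$ is
$$
\mathcal N_a(f)=\Big(\int_\Lambda\|f_a*P_Y\|_2^2\,w(Y)\,dY\Big)^{1/2}.
$$
By \cite[Theorem 1.2]{GKRT}, $\mathcal N_a(f)\to\|f\|_2$ as $a\to\infty$ along a ray in the negative chamber. The question posed there is whether $w$ can be chosen so that the supremum over $a$ also equals $\|f\|_2$.

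\begin{thm}\label{thm:rank}
For every $G/K$ and every such real $\lambda$, there is a weight $w$ as above with $\sup_{a\in A}\mathcal N_a(f)=\|f\|_2$ for all $f\in L^2(N)$.
\end{thm}

\begin{proof}
Complex conjugation preserves the crown, so $\Lambda=-\Lambda$ and $P_{-Y}=\overline{P_Y}$. The identity $\mathbf a(hg)=\mathbf a(h\mathbf k(g))\mathbf a(g)$ gives
$$
|P_Y-P_0|\le e(Y)P_0,\qquad e(Y)=\max_{k\in K}|\mathbf a(\exp(-iY)k)^{\lambda+\rho}-1|.
$$
The function $e$ is continuous and even, and $e(0)=0$. The same identity shows that $\zeta\mapsto\int_N\mathbf a(\zeta^{-1}x)^{\lambda+\rho}\,dx$ is holomorphic on $N\exp(i\Lambda)$. It is constant on $N$, so $\int P_Y=1$ for all $Y\in\Lambda$.

Choose an even, positive, continuous probability density $w$ with $\int(2e+e^2)w\,dY\le1$. A convex combination of a narrow bump at $0$ and a small multiple of $(1+e)^{-2}\exp(-|Y|^2)$ will do. Since $\|P_Y\|_1\le1+e(Y)$, this weight is admissible. With $g^*(x)=\overline{g(x^{-1})}$, set
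$$
H=\int_\Lambda P_Y*P_Y^*\,w(Y)\,dY.
$$
Then $H$ is real, because $w$ is even, and $\int H=1$. Our choice of $w$ gives $|H-P_0*P_0^*|\le P_0*P_0^*$, so $H\ge0$ and $\|H\|_1=1$. Therefore
$$
\mathcal N_a(f)^2=\langle f_a*H,f_a\rangle\le\|f\|_2^2.
$$
The limit formula quoted above gives the reverse inequality for the supremum.
\end{proof}

\end{document}
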